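# The instanton structure of the topological string across the moduli space of compact Calabi–Yau 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Kashani-Poor, Klemm and Mariño found formal trans-series solutions of the holomorphic anomaly equations, and conjectured that these describe the Borel singularities of the topological string on any compact Calabi–Yau 3-fold. We prove that this conjecture holds on the whole moduli space as soon as it holds on an arbitrarily small open set, or on a real interval in a one-parameter model. More precisely, if $R$ is the radius of the largest Borel disc in which the conjecture holds, then $-\log R$ is plurisubharmonic. The support property of the Stokes constants and their wall-crossing follow. We also prove a local converse: all even Stokes constants with the support property, however fast they grow, come from a resurgent solution of the holomorphic anomaly equations with exactly these instanton amplitudes.

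## 1 Introduction

The genus expansion of string theory is expected to diverge factorially, and the theory of resurgence [1] turns this divergence into information on non-perturbative sectors. Their actions are the singularities of the Borel transform. Their amplitudes and Stokes constants are read off from its behavior there.

For topological strings this program has become very explicit. The resolved conifold was treated in [2], and [3] proposed to find instanton amplitudes as trans-series solutions of the holomorphic anomaly equations of [4]. Closed formulae were obtained in [5] for local geometries and in [6] for arbitrary compact ones. These solutions are formal. Their identification with Borel singularities rests on two conjectures of [6]: the actions are integral periods, and the amplitude takes the form of [2] in a frame where the action is an A-period.

Much has been learned since. The Stokes automorphism was computed in [7] and related to Donaldson–Thomas invariants in [7, 8], with numerical support from compact models in [9]. The instanton operators were shown in [10] to span the Kontsevich–Soibelman Lie algebra, and their monodromy was studied in [11]. Closest to the present paper, Douaud and Kashani-Poor [12] proved that the conjectured structure in one frame implies it in all frames, provided the partition function is resurgent. The results of [10–12] assume resurgence wherever they are applied. They do not exclude that new singularities, other amplitudes or natural boundaries appear as one moves in moduli space. Nor do they construct a series with the conjectured structure for a given spectrum of mutually non-local charges.

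In this paper we settle both questions. We show that the conjectured structure propagates from any small region to the entire moduli space. Away from that region we assume nothing about analytic continuation, the BPS spectrum, or even factorial growth. The result is a resurgent counterpart of the continuation theorems of Hartogs, Rothstein and Sadullaev–Chirka [13]. Those theorems do not apply here, because the singularities are branch points, infinitely many charges may enter, and the spectrum jumps across walls.

We then construct local solutions of the holomorphic anomaly equations with prescribed Stokes constants. Kontsevich and Soibelman conjectured that stability data satisfying an analyticity condition produce resurgent series [14]. We impose no such condition. This matters in the compact case, where black hole entropy suggests super-exponential growth [15].

We do not prove that the physical topological string has the conjectured structure on an initial region. That remains open.

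The plan is as follows. Section 2 reviews period geometry and the holomorphic anomaly. Section 3 formulates the conjecture at finite radius and states the results. Section 4 develops our main tool, resummations of finite precision. Section 5 proves propagation and applies it to the quintic, and section 6 constructs resurgent solutions. We conclude in section 7.

## 2 Period geometry and the holomorphic anomaly

### 2.1 Periods and frames

Let $W$ be a compact Calabi–Yau 3-fold and $\Gamma=H_3(W,\mathbb Z)/\text{torsion}$. We fix a norm with $\|\gamma\|\ge1$ for $0\ne\gamma\in\Gamma$. The big moduli space parametrizes complex structures together with a non-zero holomorphic 3-form $\Omega$. Its universal cover $\mathcal M$ is connected, of dimension $n=h^{2,1}(W)+1$.

A *frame* at $x\in\mathcal M$ is a complex symplectic basis of $H_3(W,\mathbb C)$ whose A-periods $X^I$ are coordinates near $x$. The B-periods are $P_I=\partial_I\mathcal F_0$. In the normalization of [6], the action of a charge $\gamma\in\Gamma$ is

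$$A_\gamma=\aleph\int_\gamma\Omega=c^IP_I+d_IX^I,\qquad \aleph^2=-2\pi i .\tag{2.1}$$

Thus $c\cdot d'-d\cdot c'=-2\pi i\langle\gamma,\gamma'\rangle$, with an integral pairing $\langle\,,\rangle$. We call $m_x(\gamma)=|A_\gamma(x)|$ the *mass* of $\gamma$ and $\arg A_\gamma(x)$ its *phase*.

The derivatives $\partial_I\Omega$ span $H^{3,0}\oplus H^{2,1}$, and a real cycle annihilating this space vanishes. Hence on compact subsets of a frame there is $\kappa>0$ with

$$|\nabla A_\gamma|\ge\kappa\|\gamma\| .\tag{2.2}$$

In particular, distinct charges have distinct functions $A_\gamma$.

### 2.2 The partition function

We write $\lambda$ for the string coupling. In a given frame the partition function is

$$\mathcal Z=e^{\mathcal F_0/\lambda^2}\psi,\qquad \psi=\exp\Big(\tilde{\mathcal F}_1+\sum_{g\ge2}\lambda^{2g-2}\mathcal F_g\Big)=\sum_{k\ge0}\psi_k(X)\lambda^k ,\tag{2.3}$$

where $\tilde{\mathcal F}_1=\mathcal F_1-(\frac{\chi}{24}-1)\log X^0$, as in [6].

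Locally, a solution of the holomorphic anomaly equations amounts to a choice, in one frame, of holomorphic functions $\mathcal F_g$, $g\ge2$, homogeneous of degree $2-2g$. Other frames are reached by the formal saddle point expansion of

$$\mathcal Z'(X')=\text{const}\cdot\lambda^{-n}\int e^{-Q(X,X')/\lambda^2}\mathcal Z(X)\,d^nX ,\tag{2.4}$$

see [16, 12]. Here $Q$ is the quadratic generating function of the change of frame: $P=\partial_XQ$ and $P'=-\partial_{X'}Q$. Every change of frame is a composition of two such transformations, through a generic third frame.

The topological string has an additional property [17, 18]. In algebraic coordinates $z$ on moduli space,

$$F_g=\Delta(z)^{-Ng}\,p_g(z,S^{ij},\tilde S^i,\tilde S),\qquad \deg p_g\le Ng ,\tag{2.5}$$

with polynomials $\Delta,p_g$ and a constant $N$. One obtains $\mathcal F_g$ by inserting the holomorphic limits of the propagators. We call a solution on $\mathcal M$ with this property *polynomial*. For the quintic, this structure is a theorem of Gromov–Witten theory [19].

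## 3 Resurgent structures and trans-series

### 3.1 Instanton operators

Following [10], we encode the trans-series of [6] in the operators

$$E_\gamma=\frac{i}{2\pi}\,e^{-\mathcal F_0/\lambda^2}(1+\hat A_\gamma)\,e^{-\hat A_\gamma}\,e^{\mathcal F_0/\lambda^2},\qquad \hat A_\gamma=\lambda\,c\cdot\partial+\frac{d\cdot X}{\lambda}.\tag{3.1}$$

For $c=0$, $E_\gamma$ multiplies by $\frac{i}{2\pi}(1+A_\gamma/\lambda)e^{-A_\gamma/\lambda}$, which is the boundary condition of [6]. For $c\ne0$, choose a quadratic form $q$ with $c\cdot\partial q=d\cdot X$ and put $\mathcal F=\log\mathcal Z+q/\lambda^2$. Then $E_\gamma\psi=i\mathcal F^{(1)}\psi$, where

$$\mathcal F^{(1)}=\frac1{2\pi}\big(1+\lambda\,c\cdot\partial\mathcal F(X-\lambda c)\big)\,e^{\mathcal F(X-\lambda c)-\mathcal F(X)}$$

is the one-instanton amplitude of [6].

Since $[\hat A_\gamma,\hat A_{\gamma'}]=-2\pi i\langle\gamma,\gamma'\rangle$, the Baker–Campbell–Hausdorff formula gives the relation found in [10],

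$$[E_\gamma,E_{\gamma'}]=(-1)^{\langle\gamma,\gamma'\rangle+1}\langle\gamma,\gamma'\rangle\,E_{\gamma+\gamma'} .\tag{3.2}$$

A product of these operators with total charge $\gamma$ has the form $e^{-A_\gamma/\lambda}\mathcal P$, where

$$\mathcal Pf(X)=\lambda^{-N}\sum_\alpha b_\alpha(X,\lambda)\,(\partial^\alpha f)(X-\lambda c).\tag{3.3}$$

The sum is finite, and the $b_\alpha$ are holomorphic at $\lambda=0$.

Given constants $\mathsf S(\gamma)$ at a point $x$, we call $\gamma$ *active* if $\mathsf S(\gamma)\ne0$. Active charges are required to have non-zero mass. The Stokes automorphism in the direction $\theta$ is

$$\mathfrak S_\theta=\exp\Big(\sum_{\arg A_\gamma(x)=\theta}\mathsf S(\gamma)E_\gamma\Big)=1+\sum_\gamma e^{-A_\gamma/\lambda}\mathcal P_\gamma .\tag{3.4}$$

For multiples of a single charge, its expansion reproduces the multi-instanton amplitudes of [6], see [7, 10]. The multi-cover factors $1/\ell^2$ are absorbed in $\mathsf S$.

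### 3.2 The conjecture at finite radius

The Borel transform of $\psi$ is $\hat\psi(X,\zeta)=\sum_k\psi_k\zeta^k/k!$. Laplace integrals to infinity need not converge in the compact case, so we use Borel sums with a cut-off,

$$s^r_\varphi\psi=\frac1\lambda\int_0^{re^{i\varphi}}e^{-\zeta/\lambda}\,\hat\psi(X,\zeta)\,d\zeta .$$

For a Laurent series, the Borel transform refers to the non-negative powers, and $s^r_\varphi$ leaves the negative powers unchanged. We write $O_r$ for $O(e^{-r/|\lambda|})$ as $\lambda\to0$, uniformly for $X$ near the point considered.

**Definition.** The series $\psi$ has the *instanton structure* at $x$ in the disc $|\zeta|<R$, with constants $\mathsf S$, if the following holds for all $r'<r<R$.

1. Finitely many charges of mass at most $r$ are active. If $\varphi$ is not one of their phases, $\hat\psi$ continues holomorphically to a neighborhood of $\{x\}\times[0,re^{i\varphi}]$.
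2. If $\theta$ is one of their phases, then for all small $\eta>0$, and for $\arg\lambda$ near $\theta$,

$$s^r_{\theta+\eta}\psi=\mathfrak S_\theta\,s^r_{\theta-\eta}\psi+O_{r'} .\tag{3.5}$$

In (3.5) we keep the finitely many terms of (3.4) of mass at most $r$, since each heavier term is $O_r$. This is the discontinuity formula of [6, 7] with a cut-off.

Let $R(x)\in[0,\infty]$ be the supremum of the radii for which the definition holds with *some* constants. We will see that $R(x)$ is frame independent. So are the constants, which are unique and will be denoted $\mathsf S_x(\gamma)$, for $m_x(\gamma)<R(x)$.

The condition $R(x)>0$ is the factorial bound $|\mathcal F_g|\le C^g(2g)!$ near $x$. The condition $R(x)=\infty$ is our precise form of the conjectures of [6] at $x$.

### 3.3 Results

**Theorem 1.** *Let $\psi$ solve the holomorphic anomaly equations on a connected open set $U\subset\mathcal M$, with $R>0$ on $U$. Then $-\log R$ is plurisubharmonic or identically $-\infty$.*

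**Theorem 2.** *Let $\psi$ be as in Theorem 1, or let $\psi$ be any polynomial solution and $U=\mathcal M$. Suppose that $R=\infty$ on a non-pluripolar set. Then the following holds at every point of $U$ and in every frame.*

*(a) $R=\infty$. The Borel transform $\hat\psi$ is endlessly continuable, and its singularities on all sheets lie at integral periods.*

*(b) The constants $\mathsf S_x$ obey the Kontsevich–Soibelman wall-crossing formula. They have the support property: $\|\gamma\|\le C\,m_x(\gamma)$ for all active $\gamma$, with $C$ locally uniform in $x$.*

*(c) Any family of constants with the properties in (b) which agrees with $\mathsf S_x$ at one point agrees with it everywhere.*

Open sets are non-pluripolar. In a one-parameter model, so is the part of $\mathcal M$ above a real interval of $z$.

**Theorem 3.** *Let $x\in\mathcal M$, and let $\mathsf S:\Gamma\setminus\{0\}\to\mathbb C$ be even and have the support property at $x$. There is a solution of the holomorphic anomaly equations near $x$ with $R\equiv\infty$ and $\mathsf S_x=\mathsf S$. It can be chosen to agree with a given solution up to any given genus.*

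## 4 Resummations of finite precision

### 4.1 Cochains

Divide the circle at directions $\theta_1<\dots<\theta_p$, indexed cyclically. A *cochain* near $x$ is a family of bounded holomorphic functions $f_j(X,\lambda)$. Each $f_j$ is defined for $X$ near $x$ and for small $\lambda$ in an open sector containing $[\theta_{j-1},\theta_j]$. The *jumps* $J_j=f_{j+1}-f_j$ are defined near the direction $\theta_j$. We freely subdivide sectors and shrink neighborhoods.

We need a quantitative form of the Ramis–Sibuya theorem, see [20].

**Lemma 1.** *A cochain with jumps $O_r$, $r>0$, has a common asymptotic expansion $f$, and*

$$\hat f(\zeta)=\sum_j\frac1{2\pi i}\int_0^{\epsilon e^{i\theta_j}}e^{\zeta/\nu}J_j(\nu)\frac{d\nu}{\nu}+\text{entire}.\tag{4.1}$$

*In particular, $\hat f$ is holomorphic for $|\zeta|<r$. If $f=0$, then $f_j=O_{r'}$ for all $r'<r$. Any holomorphic functions $J_j=O_r$ occur as the jumps of a cochain.*

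*Proof.* The Cauchy integral

$$\sum_j\frac1{2\pi i}\int_0^{\epsilon e^{i\theta_j}}\frac{J_j(\nu)\,d\nu}{\nu-\lambda}\tag{4.2}$$

defines a cochain with jumps $J_j$. Its difference with $(f_j)$ is single-valued and bounded, hence holomorphic at $\lambda=0$. Expanding the kernel gives (4.1). It also bounds the remainder after $N$ terms by $C\,N!\,(|\lambda|/r)^N$. If $f=0$, take $N$ close to $r/|\lambda|$. ∎

Conversely, if $\hat f$ is holomorphic for $|\zeta|<r$ and $r'<r$, cut-off Borel sums along closely spaced rays form a cochain with jumps $O_{r'}$.

Given finitely supported constants $\mathsf S$, a *resummation of precision $r$* at $x$ is a cochain $\Psi$, asymptotic to $\psi$, with

$$\Psi_{j+1}=\mathfrak S_{\theta_j}\Psi_j+O_r .\tag{4.3}$$

Here the $\theta_j$ include all active phases.

Suppose that all active masses are at least $2a>0$. By (3.3) and Cauchy's estimates, near the direction $\theta$,

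$$(\mathfrak S_\theta-1)\,O_b=O_{b+a}\qquad(b\ge0).\tag{4.4}$$

It follows that two cochains asymptotic to $\psi$ and satisfying (4.3) obey

$$\Psi-\Psi'=O_{r'}\quad\text{for all }r'<r .\tag{4.5}$$

Indeed, their difference has vanishing expansion. If it is $O_b$, its jumps are $O_{\min(b+a,r)}$, and Lemma 1 improves $b$. We start from $b=0$ and iterate.

### 4.2 The Borel plane

An operator (3.3) preserves the continuability of Borel transforms along any path, and

$$\mathcal P\,s^r_\varphi\psi=s^r_\varphi\,\mathcal P\psi+O\big(|\lambda|^{-N}|e^{-\zeta_1/\lambda}|\big),\qquad \zeta_1=re^{i\varphi}.\tag{4.6}$$

To see this, write $\mathcal P=\sum_{k\ge-N}\lambda^k\mathcal P_k$. As a map from one neighborhood of $x$ to a smaller one, $\mathcal P_k$ has norm $O(C^k)$. Multiplication by $\lambda^k$ becomes $k$-fold integration $\partial_\zeta^{-k}$, of norm at most $L^k/k!$ on a path of length $L$. The Borel transform of $\mathcal P\psi$ is therefore a convergent sum along the path. For $k>0$, integration by parts gives

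$$\lambda^ks^r_\varphi f-s^r_\varphi(\lambda^kf)=e^{-\zeta_1/\lambda}\sum_{l=1}^k\lambda^{k-l}(\partial_\zeta^{-l}\hat f)(\zeta_1).$$

With $f=\mathcal P_k\psi$ these terms are summable for $|\lambda|<1/(2C)$. The finitely many negative powers are treated in the same way, which proves (4.6).

**Lemma 2.** *The instanton structure in the disc $|\zeta|<R$ gives resummations of every precision $r<R$. Conversely, a resummation of precision $R$ gives the instanton structure in that disc, with the same constants.*

*Proof.* For the first claim, take cut-off Borel sums along closely spaced rays. Across an active phase use (3.5), and elsewhere use Cauchy's theorem.

For the converse, Lemma 1 and (4.4) give the structure in a small disc. Suppose it holds in the disc of radius $R'<R$. Take $r''<r'<R'$ and put $r_1=\min(r''+a,R)$.

Let $\theta=\theta_j$ be an active phase. By the first claim and (4.5), $\Psi_j=s^{r'}_{\theta-\eta}\psi+O_{r''}$ near the direction $\theta-\eta$, for small $\eta$. By (4.4) and (4.6), the jump there is

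$$J_j=\sum_\gamma e^{-A_\gamma/\lambda}\,s^{r'}_{\theta-\eta}u_\gamma+O_{r_1},\qquad u_\gamma=\mathcal P_\gamma\psi=\sum_ku_{\gamma,k}\lambda^k .$$

We insert this in (4.1), with the ray rotated to $\theta-\eta$. Extending the integral of the explicit terms to infinity changes it by an entire function. The result is the dispersion relation

$$\hat\psi=\frac1{2\pi i}\sum_\gamma\bigg[\sum_{k\ge1}\frac{(k-1)!\,u_{\gamma,-k}}{(A_\gamma-\zeta)^k}+\int_0^{r'e^{i(\theta_\gamma-\eta)}}\frac{\hat u_\gamma(\xi)\,d\xi}{\xi+A_\gamma-\zeta}\bigg]+H ,\tag{4.7}$$

where $\theta_\gamma$ is the phase of $\gamma$ and $H$ is holomorphic for $|\zeta|<r_1$.

The cut of each term runs outward from $A_\gamma$, between the rays $\theta_\gamma\pm\eta$. Since $\eta$ is arbitrarily small, condition 1 holds up to $r_1$.

For condition 2, take $r_3<r_2<r_1$, with $r_2$ not the mass of a term in (4.7). Close the rays $\theta\pm\eta$ by an arc of radius $r_2$. The poles and cuts contribute $\sum_\gamma e^{-A_\gamma/\lambda}s^{r'}_{\theta-\eta}u_\gamma$ to the difference of the two Borel sums. The arc, and the parts of the cuts beyond it, contribute $O_{r_3}$ for small $\eta$. Together with (4.6) and (4.4), this is (3.5).

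The structure thus holds up to $\min(R'+a,R)$, and finitely many steps reach $R$. ∎

Relation (4.7) has two consequences.

*The constants are unique.* Suppose two sets of constants first differ at mass $m<R$, and subtract the two relations. The lighter terms cancel, and the heavier ones are holomorphic near $|\zeta|=m$. A term of mass $m$ has a simple pole at $\zeta=A_\gamma(X)$, with residue a non-zero multiple of the difference of the constants. For generic $X$ these poles are distinct by (2.2), so all the differences vanish.

*If $R(x)=\infty$, then $\hat\psi$ is endlessly continuable.* We claim that for each $L$ there is a finite set $\Omega_L$ of integral periods such that $\hat\psi$ continues along every path of length less than $L$ avoiding $\Omega_L$. For $L\le a$ take $\Omega_L=\emptyset$.

In general use (4.7) with $r_1>L$ and generic $\eta$, and take the path to be polygonal and transverse to the cuts. Crossing the cut of $\gamma$ at $\zeta_c$ adds $\pm\hat u_\gamma(\zeta-A_\gamma)$. To continue this term we need $\hat\psi$ along the segment $[0,\zeta_c-A_\gamma]$, followed by a translate of the rest of the path. Since $|\zeta_c-A_\gamma|\le|\zeta_c|-a$, the total length is less than $L-a$. The claim follows by induction, with $\Omega_L$ the union of the sets $A_\gamma+(\{0\}\cup\Omega_{L-a})$ over the terms of mass at most $L$.

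### 4.3 Changing the frame

The next lemma is a finite-radius version of the covariance theorem of [12].

**Lemma 3.** *A resummation in one frame gives one in any other frame at the same point, with the same precision and constants.*

*Proof.* The saddle point in (2.4) is non-degenerate, because both $X$ and $X'$ are coordinates. By the holomorphic Morse lemma,

$$\mathcal F_0(X)-Q(X,X')=\mathcal F_0'(X')-\tfrac12\sum_I v_I^2$$

in suitable coordinates $v$. Subdivide into sectors of opening less than $\pi/8$. Define $\Psi'_j$ by (2.4), with $\psi$ replaced by $\Psi_j$ and with $v\in e^{i\theta_j}[-\epsilon,\epsilon]^n$.

This is a normalized Gaussian average. It is therefore asymptotic to $\psi'$, and it preserves estimates $O_r$. On the boundary of the contour the Gaussian is $O(e^{-C/|\lambda|^2})$. Up to errors of this size we may rotate the contour from $\theta_j$ to $\theta_{j+1}$, integrate by parts, and translate $X$ by $\lambda c$. By the definition of $Q$, the kernel intertwines the operators $\hat A_\gamma$ of the two frames, and hence their exponentials. So (4.3) is preserved. ∎

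### 4.4 Changing the point

Fix finitely supported constants $\mathsf S$ at $x$ and a radius $R$. Let $\Sigma_\theta$ be the finite set of sums of active charges of phase $\theta$ with total mass at most $R$. Modulo heavier charges, the $E_\gamma$ with $\gamma\in\Sigma_\theta$ span a nilpotent Lie algebra, by (3.2).

At a nearby point $y$ these charges have phases $\varphi_1<\dots<\varphi_q$ close to $\theta$. In the nilpotent group there is a unique factorization

$$\mathfrak S_\theta=G_q\cdots G_1,\qquad G_l=\exp\Big(\sum_{\arg A_\gamma(y)=\varphi_l}\mathsf S^y(\gamma)E_\gamma\Big).\tag{4.8}$$

This is the wall-crossing formula of [21]. It is triangular: $\mathsf S^y(\gamma)-\mathsf S(\gamma)$ is a linear combination of products $\mathsf S(\gamma_1)\cdots\mathsf S(\gamma_k)$, with $k\ge2$, $\gamma_i\in\Sigma_\theta$ and $\sum\gamma_i=\gamma$.

**Lemma 4.** *There are $R^+>R$ and a neighborhood of $x$ such that, for $y$ in it and $r\le R^+$, the following are equivalent.*

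*(i) There is a resummation of precision $r$ at $y$ with constants $\mathsf S^y$.*

*(ii) There is a cochain near $y$, asymptotic to $\psi$, which satisfies (4.3) with the operators $\mathfrak S_\theta$ of the point $x$, truncated at mass $R$.*

*Proof.* Represent group elements by their expansions truncated to $\Sigma_\theta$. The group law then holds up to terms with finitely many possible charges, all of mass greater than $R$ at $x$. Choose disjoint intervals $I_\theta$ around the active phases, a neighborhood of $x$, and $R^+>R$, so that these terms are $O_{R^+}$ and (4.4) holds throughout. Shrink the neighborhood so that all $\varphi_l$ lie inside $I_\theta$.

For $\varphi\in I_\theta$ let $G(\varphi)$ be the ordered product of the $G_l$ with $\varphi_l<\varphi$, multiplied on the right by $\mathfrak S_\theta^{-1}$ if $\varphi>\theta$. By (4.8), $G(\varphi)=1$ near both ends of $I_\theta$. Multiplying a cochain as in (ii) by $G(\varphi)$ removes the jump at $\theta$ and creates the jumps $G_l$ at $\varphi_l$. Multiplying by $G(\varphi)^{-1}$ does the reverse. ∎

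Applying the lemma with $R<R(x)$ shows that $R(\cdot)$ is lower semicontinuous. By uniqueness of the constants, it also shows that

$$\mathsf S_y(\gamma)=\mathsf S^y(\gamma)\qquad\text{for $y$ near $x$ and }m_y(\gamma)<R .\tag{4.9}$$

In particular, $\mathsf S_y(\gamma)$ is constant near $x$ unless $\gamma$ is a sum of at least two charges which are active at $x$ and have the same phase there.

## 5 Propagation of the instanton structure

### 5.1 Warm-up: no instantons

For a series $D$ with holomorphic coefficients, let $\varrho(y)$ be the supremum of the $r$ for which $\hat D$ is holomorphic on a neighborhood of $y$ times $\{|\zeta|<r\}$. Hartogs' theorem says that, where $\varrho>0$, the function $-\log\varrho$ is plurisubharmonic or identically $-\infty$ [13]. This is Theorem 1 when no charge is active.

In general we would like to subtract the instantons and apply Hartogs' theorem to what is left. There are two obstacles. The instanton amplitudes are built from $\psi$ itself, so they are known only to finite precision. The gain in (4.4) will overcome this. Moreover, infinitely many charges might enter the disc near a given point. We exclude this first.

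### 5.2 The support property

The argument is modeled on split attractor flows [22]. Let $B$ be a coordinate ball on which (2.2) holds and $\hat\psi$ is holomorphic for $|\zeta|<\rho$. By uniqueness of the constants, every active charge has mass at least $\rho$ on $B$.

**Lemma 5.** *Suppose $R\ge e^h$ on $B$, where $h$ is smooth and $|\nabla h|\le L$. If $\gamma$ is active at $y\in B$ and $m_y(\gamma)<e^{h(y)}$, then*

$$\frac{m_y(\gamma)}{\|\gamma\|}\ge\kappa\min\big(\operatorname{dist}(y,\partial B),\,1/L\big).\tag{5.1}$$

*Proof.* Suppose $(y,\gamma)$ is a counterexample. Move $y$ at unit speed along the steepest descent of $m_y(\gamma)$. By (2.2), the left side of (5.1) decreases at rate at least $\kappa$, so (5.1) stays violated and $y$ stays in $B$. Also $\log m_y(\gamma)$ decreases at a rate greater than $L$, so $m_y(\gamma)$ stays below $e^{h(y)}$.

Eventually the mass drops below $\rho$, where $\gamma$ is inactive. Hence $\mathsf S_y(\gamma)$ fails to be locally constant at some point $y'$ of the path. There $\gamma=\sum\gamma_i$, with at least two active $\gamma_i$ of equal phase.

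Since $m_{y'}(\gamma)=\sum m_{y'}(\gamma_i)$ and $\|\gamma\|\le\sum\|\gamma_i\|$, some $(y',\gamma_i)$ is again a counterexample. Its mass is smaller by at least $\rho$. This cannot be repeated indefinitely. ∎

### 5.3 Proof of Theorem 1

Suppose the theorem is false. The statement is local, so we work in one frame, with $\kappa$ and $\rho$ as above.

**Step 1: a test function.** In suitable affine coordinates $(w,w')\in\mathbb C\times\mathbb C^{n-1}$, there is a harmonic polynomial $h_0(w)$ such that $\log R\ge h_0$ on the circle $\{|w|=1,\,w'=0\}$, while $\log R<h_0$ at a point inside it. Put

$$h=h_0(w)+\epsilon|w|^2-K|w'|^2 .$$

Take $\epsilon>0$ small, a thin closed polydisc around this disc, and then $K$ large. By lower semicontinuity, $\log R-h$ attains a finite minimum on the polydisc, and does so only in the interior. The same is true of $\log R-h-\ell$ for every small real linear form $\ell$. Let $x_\ell$ be a minimum point of the latter, and put $\phi_\gamma=\log|A_\gamma|-h$.

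We claim that for some small $\ell$ no charge satisfies both

$$m_{x_\ell}(\gamma)=R(x_\ell)\qquad\text{and}\qquad d\phi_\gamma(x_\ell)=\ell .\tag{5.2}$$

This follows from a standard contact set argument. Let $Y_\gamma$ be the set of points $x_\ell$ at which (5.2) holds for $\gamma$. If the claim fails, the countably many sets $d\phi_\gamma(Y_\gamma)$ cover a ball. As $d\phi_\gamma$ is locally Lipschitz, some $Y_\gamma$ has positive outer measure. Minimality gives

$$\phi_\gamma(y')\ge\phi_\gamma(y)+d\phi_\gamma(y)(y'-y)\qquad\text{for }y,y'\in Y_\gamma .$$

At a Lebesgue density point of $Y_\gamma$, the real Hessian of $\phi_\gamma$ is therefore non-negative. This contradicts $\partial_w\partial_{\bar w}\phi_\gamma=-\epsilon$.

We absorb such an $\ell$, and a constant, into $h$. We then have a point $x$ with

$$R_0:=R(x)=e^{h(x)}<\infty,\qquad R\ge e^h\ \text{near }x,\qquad \partial_w\partial_{\bar w}h>0 .$$

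Moreover $d\phi_\gamma(x)\ne0$ for every charge of mass $R_0$ at $x$.

**Step 2: constants at the edge of the disc.** Let $B$ be a small ball around $x$, and put

$$V_\gamma=\{y\in B:\ m_y(\gamma)<e^{h(y)}\}.$$

By Lemma 5, applied on a larger ball, only finitely many $\gamma$ are active somewhere in $V_\gamma$. After shrinking $B$, all of them satisfy $\rho\le m_x(\gamma)\le R_0$. Let $\Sigma_\theta$ now consist of the sums of such charges of phase $\theta$ at $x$, with total mass at most $R_0$.

Shrink $B$ again. If $\gamma\in\Sigma_\theta$ has mass less than $R_0$, then $V_\gamma=B$. If it has mass $R_0$, then $V_\gamma$ is one side of a smooth hypersurface, by Step 1. In both cases $V_\gamma$ is non-empty and connected.

For $y\in B$, form the ordered product on the right of (4.8) from the true constants $\mathsf S_y(\gamma)$, using those $\gamma\in\Sigma_\theta$ for which $y\in V_\gamma$. Write it as $\exp\sum\sigma_\gamma(y)E_\gamma$. The coefficient $\sigma_\gamma(y)$ involves only $\gamma$ and its proper summands in $\Sigma_\theta$, which are lighter.

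Apply (4.9) at $y\in V_\gamma$, with a radius between $m_y(\gamma)$ and $e^{h(y)}$. It shows that $\sigma_\gamma$ is locally constant on $V_\gamma$, and hence constant. Call its value $\mathsf S(\gamma)$.

We now have finitely supported constants $\mathsf S$ at $x$, including charges of mass exactly $R_0$. By triangularity of (4.8),

$$\mathsf S^y(\gamma)=\mathsf S_y(\gamma)\qquad\text{whenever }y\in B\text{ and }m_y(\gamma)<e^{h(y)}.\tag{5.3}$$

From now on $\mathfrak S_\theta$ is built from $\mathsf S$ and truncated at mass $R_0$. We have (4.4) with $a=\rho/2$. We shrink $B$ so that Lemma 4 applies on it and $e^h<\min(R^+,R_0+a/4)$.

**Step 3: subtracting the instantons.** Let $\Psi$ be a resummation at $x$ of precision $r_0=R_0-a/4$. We may assume it is defined on $B$. By Lemma 1 there is a cochain $\Phi$ on $B$ whose jumps are exactly $(\mathfrak S_{\theta_j}-1)\Psi_j$. Let $D$ be $\psi$ minus the asymptotic expansion of $\Phi$.

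Take $y\in B$ and $r<e^{h(y)}$. By (5.3) and Lemma 4, there is a cochain $\Psi'$ near $y$, asymptotic to $\psi$, which satisfies (4.3) to precision $r$ with our operators $\mathfrak S_\theta$. By (4.5), $\Psi'-\Psi=O_b$ for all $b<\min(r,r_0)$. Since $r<r_0+a$, the jumps of $\Psi'-\Phi$ are

$$(\mathfrak S_{\theta_j}-1)(\Psi'_j-\Psi_j)+O_r=O_r .$$

The expansion of $\Psi'-\Phi$ is $D$. Lemma 1 therefore shows that the radius $\varrho$ of $D$ satisfies $\varrho\ge e^h$ on $B$.

Now average over a small circle around $x$ in the $w$-line. By Hartogs' theorem and the strict subharmonicity of $h$ in $w$,

$$\log\varrho(x)\ge\langle\log\varrho\rangle\ge\langle h\rangle>h(x)=\log R_0 .$$

**Step 4: adding them back.** Since $\varrho(x)>R_0$, the series $D$ is the expansion of a cochain $\Xi$ near $x$ with jumps $O_{R_1}$, for some $R_1$ with $R_0<R_1<\min(R^+,R_0+a/4)$.

The cochain $\Psi''=\Phi+\Xi$ is asymptotic to $\psi$. Its jumps are $(\mathfrak S_{\theta_j}-1)\Psi_j+O_{R_1}$. Thus $\Psi''-\Psi$ has vanishing expansion and jumps $O_{r_0}$, so it is $O_b$ for all $b<r_0$. By (4.4) we may replace $\Psi_j$ by $\Psi''_j$ in the jumps.

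Hence $\Psi''$ is a resummation at $x$ of precision $R_1>R(x)$. This contradicts Lemma 2 and proves Theorem 1. ∎

### 5.4 Proof of Theorem 2

We first show that a polynomial solution with $R>0$ at one point $x$ has $R>0$ everywhere. As $\{R>0\}$ is open, we may assume $\Delta\neq0$ at $x$.

The estimates in Lemma 3 are locally uniform in the frame. So $|\mathcal F_g|\le C^g(2g)!$ holds uniformly for all points near $x$ and all frames near a given one. Under a change of frame, the propagators shift by an invertible linear function of the symmetric matrix $(\mathfrak C\tau+\mathfrak D)^{-1}\mathfrak C$ [6, section 2.1.3]. Here $\mathfrak C,\mathfrak D$ are the lower blocks of the symplectic matrix and $\tau=\partial^2\mathcal F_0$. For complex frames, every small symmetric matrix occurs. Hence $|p_g|\le C^g(2g)!$ on a ball in the space of *independent* variables $(z,S^{ij},\tilde S^i,\tilde S)$.

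By the Bernstein–Walsh inequality, a polynomial of degree $d$ bounded by $M$ on a ball is bounded by $C_K^{\,d}M$ on any compact set $K$. Since $\deg p_g\le Ng$, the factorial bound holds locally uniformly wherever $\Delta\ne0$. The maximum principle extends it across $\{\Delta=0\}\subset\mathcal M$.

Theorem 1 thus applies in both cases. The set on which a plurisubharmonic function on a connected manifold equals $-\infty$ is either pluripolar or everything. So $R\equiv\infty$, and (a) follows from section 4.2. Part (b) is (4.9), together with Lemma 5 for arbitrarily large constant $h$.

For (c), take a path $x(t)$, $t\in[0,1]$, with the two families equal at $t=0$. By the support property there are $C,\rho>0$ such that every charge active in either family satisfies $m\ge\rho$ and $|dm/dt|\le Cm$.

Suppose the families differ on $\gamma$ at some time, and decrease $t$. While they differ on $\gamma$, the quantity $e^{Ct}m_{x(t)}(\gamma)$ does not increase. The difference vanishes at $t=0$, so we reach a point where it is not locally constant. By triangularity, the families differ there on a summand of $\gamma$ which is lighter by at least $\rho$. We continue with this summand. Each such step lowers $e^{Ct}m$ by at least $\rho$, which cannot go on indefinitely. ∎

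Part (c) bears on the conjectured equality of Stokes constants and Donaldson–Thomas invariants [7–10]. On any connected region where those invariants are defined and satisfy (b), equality at one point implies equality everywhere.

### 5.5 The quintic

Theorem 1 also gives a criterion that involves only finite discs. Normalize $\Omega(z)$ by the hypergeometric Picard–Fuchs equation. The large radius, conifold and orbifold points are at $z=0$, $5^{-5}$ and $\infty$. Monodromy acts by a change of frame and a relabeling of charges, so $R(z)$ is single-valued.

**Corollary.** *Consider a polynomial solution for the quintic which has the conifold gap and is regular at the orbifold point, as in [18]. If $|z|^{1/5}R(z)\to\infty$ as $z\to0$, then all conclusions of Theorem 2 hold.*

*Proof.* By section 5.4, $R>0$ everywhere. By Theorem 1, $v=\log(|z|^{1/5}R(z))$ is superharmonic on $\mathbb C\setminus\{0,5^{-5}\}$, or identically $\infty$. We show that it is bounded below.

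At the orbifold point, $z^{1/5}\Omega$ and the corresponding $\mathcal F_g$ are regular in the coordinate $z^{-1/5}$. The maximum principle carries the factorial bound from a circle to its interior. Since $R$ scales linearly with $|\Omega|$, this bounds $v$ below near $z=\infty$.

In the conifold frame, $\mathcal F_g$ is the sum of the gap term and a part holomorphic at the conifold point. By the maximum principle again, the exponential of the holomorphic parts has a Borel transform holomorphic in a fixed disc. The gap terms have lateral Borel sums with discontinuities

$$\frac{i}{2\pi}\sum_{\ell\ge1}\frac1{\ell^2}\Big(1+\frac{\ell A}\lambda\Big)e^{-\ell A/\lambda},$$

where $\pm A$ is the action of the vanishing cycle [2, 6]. In this frame the corresponding $E_\gamma$ are multiplication operators. The product of the cochains for the two exponentials is therefore a resummation, of precision independent of $z$. So $v$ is bounded below near the conifold point.

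A superharmonic function bounded below on the plane minus finitely many points is constant. Since $v\to\infty$ at $z=0$, we have $v\equiv\infty$. ∎

## 6 Resurgent solutions of the holomorphic anomaly equations

We now prove Theorem 3. We iterate Cauchy integrals, as in the Riemann–Hilbert problems of [23]. Here, however, the jumps shift the moduli and may grow arbitrarily fast with the charge. We therefore shrink the contours at each step and introduce the charges slowly.

### 6.1 Setting up the problem

Choose linear coordinates with $X^0(x)=1$, and put $t^i=X^i/X^0$, $\mu=\lambda/X^0$. To ensure homogeneity, we work with functions $(X^0)^{1-\chi/24}f(t,\mu)$. The $E_\gamma$ preserve this class. The shift in (3.3) becomes

$$(t^i,\mu)\mapsto\Big(\frac{t^i-\mu c^i}{1-\mu c^0},\ \frac{\mu}{1-\mu c^0}\Big).\tag{6.1}$$

As with the cyclic covers of [14], we group the rays into sectors. Let $\theta_j=\pi j/6$, with $j$ modulo 12. Let $\mathfrak S_j$ be the product of the $\mathfrak S_\theta$ over $\theta_j-\frac\pi{12}\le\theta<\theta_j+\frac\pi{12}$, with larger phases on the left. We write

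$$\mathfrak S_j=1+\sum_\gamma W_{j,\gamma}.$$

By the support property, each $W_{j,\gamma}$ is a finite sum of products of total charge $\gamma$. Moreover $\operatorname{Re}(e^{-i\theta_j}A_\gamma(x))\ge\text{const}\cdot\|\gamma\|$ for every $\gamma$ that occurs.

We can therefore choose $\delta,a>0$ such that, for $|t-t(x)|\le2\delta$, these charges have phases within $\pi/8$ of $\theta_j$ and satisfy

$$\operatorname{Re}\frac{A_\gamma(1,t)}{\mu}\ge\frac{3a\|\gamma\|}{|\mu|}\qquad\text{for }|\arg\mu-\theta_j|\le\frac\pi3 .\tag{6.2}$$

For real $k\ge1$ define the domain $\mathcal D_{j,k}$ by

$$|t-t(x)|<\delta\big(1+\tfrac1k\big),\qquad 0<|\mu|<k^{-3},\qquad \operatorname{dist}\big(\arg\mu,[\theta_{j-1},\theta_j]\big)<\tfrac{\pi}{24}\big(1+\tfrac1k\big).$$

We can choose non-decreasing integers $N_k\to\infty$, equal to zero for small $k$, such that for all $N\ge0$

$$\Big|\sum_{N<\|\gamma\|\le N_k}W_{j,\gamma}f\Big|\le e^{-2a\max(N,1)/|\mu|}\sup_{\mathcal D_{j,k-1}}|f|\qquad\text{on }\mathcal D_{j,k-\frac12}\cap\mathcal D_{j+1,k-\frac12}.\tag{6.3}$$

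To see this, fix a finite set of charges. The map (6.1) moves $t$ and $\log\mu$ by $O(k^{-3})$, while the margins between the domains are at least $\text{const}\cdot k^{-2}$. Cauchy's estimates cost only a power of $1/|\mu|$, which (6.2) absorbs. So (6.3) holds for this set once $k$ is large, and it suffices to let $N_k$ grow slowly enough. The size of $\mathsf S$ affects only this choice.

### 6.2 The iteration

Let $\Psi^{(1)}$ be the given solution truncated below order $\mu^p$, with $p\ge1$ as large as desired. It is the same in all sectors. Put

$$T_{j,k}=\sum_{\|\gamma\|\le N_k}W_{j,\gamma},\qquad \Psi^{[k]}=\Psi^{(1)}+\dots+\Psi^{(k)}.$$

For $k\ge2$, define $\Psi^{(k)}$ by the Cauchy integral (4.2) in $\mu$, with the kernel multiplied by $(\mu/\nu)^p$, with $\epsilon=(k-\frac12)^{-3}$, and with jumps

$$J^{(k)}_j=T_{j,k-1}\Psi_j^{(k-1)}+(T_{j,k}-T_{j,k-1})\Psi_j^{[k-1]}.$$

Its expansion starts at order $\mu^p$. The jumps telescope, giving

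$$\Psi^{[k]}_{j+1}-\Psi^{[k]}_j=T_{j,k}\Psi^{[k-1]}_j .\tag{6.4}$$

Let $b_k=\max_j\sup_{\mathcal D_{j,k}}|\Psi^{(k)}_j|$. Deforming the contours within the larger domain shows that the Cauchy integral costs only a power of $k$. By (6.3), for large $k$,

$$b_k\le e^{-ak^3}b_{k-1}+e^{-aN_{k-1}k^3}\sum_{l<k}b_l .$$

This shows first that $\sum b_l<\infty$. Multiplying by $e^{Mk^3}$ and using $N_k\to\infty$, we then find

$$b_k=O(e^{-Mk^3})\qquad\text{for every }M.\tag{6.5}$$

In the same way, $J^{(k)}_j=O(e^{-Mk^3}e^{-a/|\mu|})$. Each coefficient in the expansion of $\Psi^{(k)}$, and each constant in its remainder estimates, is therefore summable in $k$. We define $\psi$ as the sum of these expansions. Its coefficients are holomorphic for $|t-t(x)|<\delta$.

### 6.3 Verifying the instanton structure

Let $\beta$ be a smooth function equal to 1 on $[0,\frac12]$ and to 0 on $[\frac34,\infty)$. Put

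$$\tilde\Psi_j=\sum_k\beta(k^3|\mu|)\,\Psi_j^{(k)}.$$

This function is holomorphic in $t$ and asymptotic to $\psi$. By (6.5), $\bar\partial_\mu\tilde\Psi_j=O_M$ for every $M$.

Fix $M$ and put $e_j=\exp(Me^{i\theta_j}/\mu)$. The Cauchy–Pompeiu integral over the sector gives a bounded solution of $\bar\partial_\mu v_j=e_j\,\bar\partial_\mu\tilde\Psi_j$, holomorphic in $t$. Then $\Psi_j=\tilde\Psi_j-v_j/e_j$ is holomorphic and differs from $\tilde\Psi_j$ by $O_{M/2}$.

On the overlapping annuli $\frac1{100}\le k^3|\mu|\le\frac12$, the function $\Psi_j$ differs from both $\Psi^{[k]}_j$ and $\Psi_j^{[k-1]}$ by $O_{M/2}$, uniformly in $k$. We insert this in (6.4) for the charges with $\|\gamma\|\le N$, and bound the remaining charges by (6.3). Given any $r$, for $M$ and $N$ large we obtain

$$\Psi_{j+1}=\Big(1+\sum_{\|\gamma\|\le N}W_{j,\gamma}\Big)\Psi_j+O_r .\tag{6.6}$$

It remains to move these jumps to their proper directions. Let $y$ satisfy $|t(y)-t(x)|<\delta$. By homogeneity we may take $X^0(y)=1$. Factor $\mathfrak S_j=G_j^+G_j^-$, where $G_j^+$ involves the phases at $y$ greater than $\theta_j$ and $G_j^-$ the others. The product $G_{j+1}^-G_j^+$ involves only phases in $(\theta_j,\theta_{j+1}]$, and finitely many charges below each mass. We factor it into rays as in (4.8). This defines constants at $y$, which equal $\mathsf S$ when $y=x$.

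For $\theta_j<\varphi<\theta_{j+1}$, let $G(\varphi)$ be the ordered product of the ray factors between $\theta_j$ and $\varphi$. Replace $\Psi_{j+1}$ by

$$G(\varphi)\,(G_j^+)^{-1}\Psi_{j+1},$$

with all operators truncated at sufficiently large mass. By (6.2), the truncation errors are $O_r$ and the expansion is still $\psi$. By (6.6), the result is a resummation of precision $r$ at $y$. Since $r$ was arbitrary, $R(y)=\infty$.

Finally, $\lambda\to-\lambda$ exchanges $E_\gamma$ and $E_{-\gamma}$. As $\mathsf S$ is even and (4.3) is linear, the even part of $\psi$ has the same instanton structure. It has the correct homogeneity and the leading term $e^{\tilde{\mathcal F}_1}$, so its logarithm defines the required $\mathcal F_g$. ∎

The same symmetry and the uniqueness of the constants show that $\mathsf S_x$ is always even. With Theorem 2(b), it follows that evenness and the support property are exactly the local constraints on the Stokes constants at a point.

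## 7 Conclusions

The trans-series of [6] are the actual instanton amplitudes of local solutions to the holomorphic anomaly equations, for every admissible spectrum. For the topological string itself there is a dichotomy. Either the conjectured structure holds at every point of moduli space, with Stokes constants governed by wall-crossing, or it fails at a finite distance in the Borel plane at every point outside a pluripolar set.

The main open problem is to decide this dichotomy. Theorem 3 shows that the holomorphic anomaly equations do not select the Stokes constants locally, so information on the holomorphic ambiguities is needed. By Theorem 2 this information may be gathered in a single region, for instance near large radius, where enumerative methods are available. A second problem is to make the construction of section 6 global and monodromy invariant.
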